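\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Chow}{Chow}

\begin{document}

\title[K\"ahler manifolds of algebraic dimension zero]{Short proofs of Campana's theorems on K\"ahler manifolds of algebraic dimension zero.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Conventions and classical tools.}\label{s conv}

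A `variety' is an irreducible compact complex space in the class $\cC$, i.e.\ bimeromorphic to a K\"ahler manifold. We write $a$ for the algebraic dimension and $q$ for the irregularity. Except when dealing with strictly simple manifolds, we work up to bimeromorphic equivalence, on smooth K\"ahler models where the maps under consideration are holomorphic. `Generic' (resp.\ `general') means: outside finitely (resp.\ countably) many proper subvarieties.

A `cover' is a dominant generically finite map, and a `fibration' is a dominant map with connected fibres. Covers preserve $a$. The `fibres' of a dominant map are said to have some property if the components of its general fibre have it.

The following standard facts are used throughout. The other results quoted are stated where they are needed.

\medskip

{\bf A.} If $a(X)=0$, then $X$ has finitely many prime divisors (\cite{Kr}), and none if $X$ is a torus. Its Albanese map is onto, so that $q(X)\leq \dim X$ (\cite{U}, \S13). A compact K\"ahler manifold is projective if it is Moishezon, or if $h^{2,0}=0$.

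{\bf B.} For $f:X\to Y$, the Barlet-Chow space $BC(X/Y)$ of cycles lying in fibres of $f$ has countably many components, which are compact and in $\cC$ (\cite{L}, \cite{F78}, \cite{F82}). Hence, for $y$ general, a component containing a cycle of $X_y$ dominates $Y$. If $B$ is a subvariety of the cycle space with reduced irreducible generic member, and $\Gamma\subset B\times X$ is its incidence graph, then the fibres of $\Gamma\to X$ are Moishezon (\cite{Ca80}, \cite{F82}).

{\bf C.} A fibration $X\to Y$ has a factorisation $X\to A\to Y$ which induces the algebraic reduction of its general fibre (\cite{Ca81}, \cite{F83}).

{\bf D.} Rationally connected compact K\"ahler manifolds are projective, with $q=0$. The maximal rationally connected fibration (MRC) is almost holomorphic, and its base is not uniruled. Consequently, a variety fibred with rationally connected base and fibres is rationally connected (\cite{GHS}, \cite{Ca04}).

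\section{Introduction: two theorems in algebraic dimension zero.}

The bimeromorphic classification of compact K\"ahler manifolds, developed by Fujiki and Campana, leads to the manifolds with $a(X)=0$. These are expected to be assembled from unirational manifolds, tori and symplectic manifolds. Campana proves two theorems in this direction in \cite{Ca26}: a conditional decomposition in every dimension, and the classification of fourfolds without subvarieties. We give simpler proofs of both. The two proofs are independent of each other.

\begin{definition}

\

1. A variety $X$ of dimension at least $2$ is `simple' if no subvariety $V$ with $0<\dim V<\dim X$ passes through its general point. Then $a(X)=0$, and all covers of $X$ are simple. It is `strictly simple' if there is no such $V$ at all.

2. $X$ is `Kummer' if it is bimeromorphic to a finite quotient of a torus.

3. $X$ is `irreducible bimeromorphically symplectic' if $H^{2,0}(X)$ is spanned by one generically nondegenerate form.
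\end{definition}

\begin{conjecture}\label{conj} {\rm (see \cite{Ca26})} 1. A simple variety which is not Kummer is irreducible bimeromorphically symplectic.

2. If a fibration $X\to Y$ has simple fibres and $a(Y)=0$, then its general fibres are bimeromorphic to one another.
\end{conjecture}

\begin{theorem}\label{t 4} {\rm (\cite{Ca26})} A strictly simple compact K\"ahler manifold of dimension $4$ is irreducible hyperk\"ahler, or an \'etale quotient of a simple torus.
\end{theorem}

The difficulty is to exclude a fourfold with $c_1\neq 0$ which carries a $2$-form of rank $2$ and two independent $3$-forms. The study of such forms goes back to \cite{HPR}.

$\bullet$ Campana uses stability, the L\"ubke inequality, the theorems of Uhlenbeck-Yau and Bando-Siu, and a theorem on linear representations of K\"ahler groups.

$\bullet$ Vikash \cite{V}, whose theorem also allows curves, uses the second extension in (\ref{eq ext}) below. He shows that it does not split, by Demailly's integrability theorem and the structure theory of foliations with pseudoeffective conormal bundle (Touzet, Pereira-Rousseau-Touzet). From it he constructs infinitely many twisted $1$-forms, by a recursion based on Serre duality and hard Lefschetz.

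We keep this extension, and Vikash's way of turning its class into a twisted $1$-form. But we observe that this form must vanish, so that the extension does split, and we then write down a holomorphic connection on $K_X$. This local formula replaces the gauge theory of the first proof, and both the foliation theory and the recursion of the second. See \S\ref{s strict} and \S\ref{s four}.\footnote{Abundance for compact K\"ahler spaces, a far more general statement, has been announced in \cite{OA}. We make no use of it.}

\begin{theorem}\label{t dec} {\rm (\cite{Ca26})} Assume Conjecture \ref{conj}.2. Let $X\in\cC$ have $a(X)=0$, and let $X\to\Sigma$ be its MRC. Then:

1. The fibres of $X\to \Sigma$ are unirational and prehomogeneous, i.e.\ a connected group of automorphisms has a Zariski open orbit.

2. $\Sigma$ is bimeromorphic to $(T\times S_1\times\dots\times S_r)/G$, where $T$ is a torus, the $S_i$ are simple and not Kummer, and $G$ is a finite group of automorphisms.

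3. Under Conjecture \ref{conj}.1, each $S_i$ is irreducible bimeromorphically symplectic.
\end{theorem}

The proof in \cite{Ca26} builds a tower of Kummer, algebraic and semi-simple reductions, in their relative versions, and follows this tower through covers. It rests on Fujiki's structure theorem for the Kummer reduction (\cite{F83}, 10.2).

We need neither the Kummer reduction, nor the semi-simple reduction, nor that theorem. We first pass to a cover of largest irregularity. Its Albanese torus then accounts for all Kummer phenomena at once, and one maximality argument gives the decomposition up to isogeny (Proposition \ref{p isog}). This argument uses four lemmas, proved in full in \S\ref{s lem}; one of them is the prehomogeneity theorem, which \cite{Ca26} quotes. The proof in \cite{Ca26} ends with the isogeny. We add in \S\ref{ss gal} the passage to a quotient by a finite group.

\section{Preliminaries on strictly simple manifolds.}\label{s strict}

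Here $X$ is a strictly simple compact K\"ahler manifold of dimension $n$, and $K:=K_X$. We assume that $c_1(K)\neq0$ in $H^2(X,\RR)$. Proper analytic subsets of $X$ are finite. In particular, a nonzero meromorphic section of a line bundle trivialises it, and so:
\begin{equation}\label{eq van}
K^m \text{ has no nonzero meromorphic section if } m\neq 0.
\end{equation}

The next lemma follows \cite{DPS} and \cite{CDV}. Versions of it are the starting point of \cite{Ca26} and \cite{V} as well.

\begin{lemma}\label{l strict} 1. Let $E$ be a vector bundle, and let $s_j\in H^0(X,E\otimes K^{m_j})$ be finitely many sections, those with the same exponent being linearly independent over $\CC$. Then the $s_j$ are linearly independent at the generic point. In particular, $\sum_m h^0(X,E\otimes K^m)\leq {\rm rk}\,E$.

2. If $m\geq0$ and $H^0(X,\Omega^{n-i}_X\otimes K^m)=0$, then $H^i(X,K^{m+1})=0$.

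3. $\chi(\cO_X)=0$ and $q(X)=0$.
\end{lemma}

\begin{proof} Claim 1. Otherwise, take a minimal generically dependent subfamily $s_0,\dots,s_k$. By Cramer's rule, $s_0=\sum_{j\geq1} c_js_j$, where $c_j$ is a nonzero meromorphic section of $K^{m_0-m_j}$. By (\ref{eq van}), all $m_j$ equal $m_0$. The $c_j$ are then constants, a contradiction.

Claim 2. The case $i=0$ is tautological. The canonical bundle of a non-uniruled compact K\"ahler manifold is pseudoeffective (\cite{O}, Theorem 1.1). So $K^m$ has a singular metric of semipositive curvature; let $I$ be its multiplier ideal. The hard Lefschetz theorem of \cite{DPS} gives a surjection
$$H^0(X,\Omega_X^{n-i}\otimes K^m\otimes I)\to H^i(X,K^{m+1}\otimes I).$$
For $i\geq1$ the target surjects onto $H^i(X,K^{m+1})$, because $\cO_X/I$ has finite support.

Claim 3. By Claims 1 and 2, the polynomial $\chi(X,K^m)$ vanishes for large $m$, hence for $m=0$. If $q(X)>0$, the Albanese map is onto with finite fibres. Its Jacobian is then a nonzero section of $K$, against (\ref{eq van}).
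\end{proof}

\section{Fourfolds: a connection on the canonical bundle.}\label{s four}

\begin{proposition}\label{p c1} A strictly simple compact K\"ahler fourfold has $c_1=0$ in $H^2(X,\RR)$.
\end{proposition}

\begin{proof} Assume not, so that \S\ref{s strict} applies. Since $X$ is not projective, it has a holomorphic $2$-form $\sigma\neq0$. By (\ref{eq van}), $h^{4,0}=0$, and so $\sigma\wedge\sigma=0$. Lemma \ref{l strict}.3 gives $h^{3,0}=1+h^{2,0}\geq2$. We thus have two linearly independent sections $v_1,v_2$ of $\Omega^3_X=TX\otimes K$.

\medskip

{\bf Step 1: a filtration of $TX$.} Away from the zeros of $\sigma$, the bundles $F:=\ker\sigma$ and $N:=TX/F$ have rank $2$, and $\sigma$ is symplectic on $N$. So $\det N=\cO$ and $\det F=K^{-1}$.

The section $\sigma(v_1,v_2)$ of $K^2$ is zero. Since $N$ has rank $2$, the sections $i_{v_1}\sigma$ and $i_{v_2}\sigma$ of $\Omega^1_X\otimes K$ are then pointwise dependent. By Lemma \ref{l strict}.1 they are dependent over $\CC$, and we may assume that $i_{v_1}\sigma=0$. Then $i_{v_2}\sigma\neq0$. Otherwise $v_1\wedge v_2$, which is nonzero by the same lemma, would be a section of $\det F\otimes K^2=K$, extending to $X$ by Hartogs' theorem.

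Let $U$ be the complement of the finitely many zeros of $v_1$ and of $i_{v_2}\sigma$. Taking determinants to identify the quotients, we get exact sequences of vector bundles on $U$:
\begin{equation}\label{eq ext}
0\to K^{-1}\xrightarrow{v_1} F\to\cO\to0,\qquad 0\to K^{-1}\xrightarrow{v_2} N\to K\to0 .
\end{equation}
So $TX|_U$ is filtered with graded pieces $K^{-1},\cO,K^{-1},K$. By (\ref{eq van}) and Hartogs' theorem:
\begin{equation}\label{eq two}
H^0(U,\Omega^1_X\otimes K^2)=0,\qquad H^0(U,TX\otimes K^3)=0 .
\end{equation}

{\bf Step 2: the second sequence splits.} Its class lies in $H^1(U,K^{-2})$. Removing an analytic set of codimension at least $3$ does not change the $H^1$ of a vector bundle (\cite{S}). This group is thus $H^1(X,K^{-2})$, which is dual to $H^3(X,K^3)$. The latter is zero by (\ref{eq two}) and Lemma \ref{l strict}.2.

\medskip

{\bf Step 3: the connection.} The splitting gives surjections $\alpha:TX\to K$ and $\beta:TX\to K^{-1}$ on $U$, with $\alpha(v_2)=0$ and $\beta(v_2)=1$. In a local frame $e$ of $K$, write $\alpha=a\otimes e$, $\beta=b\otimes e^{-1}$, $v_2=u\otimes e$. Thus $a(u)=0$ and $b(u)=1$.

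The forms $a\wedge da$ define a section of $\Omega_X^3\otimes K^2=TX\otimes K^3$, which is zero by (\ref{eq two}). Contracting with $u$, we get $i_uda=ta$ for a holomorphic function $t$. Put:
$$\theta:=i_u\,db+t\,b.$$
In the frame $e'=e/f$ we have $a'=fa$, $b'=b/f$, $u'=fu$. Therefore:
$$t'=ft+u(f),\qquad i_{u'}db'=i_udb-\frac{u(f)}{f}\,b+\frac{df}{f},\qquad \theta'=\theta+\frac{df}{f}.$$
So $\nabla e:=-\theta\otimes e$ defines a holomorphic connection on $K|_U$. It extends to $X$ by Hartogs' theorem. The class of $K$ in $H^1(X,\Omega_X^1)$ thus vanishes, and $c_1(K)=0$ since $X$ is K\"ahler. This is a contradiction.
\end{proof}

\begin{proof} (of Theorem \ref{t 4}) Since $c_1(X)=0$, some finite \'etale cover $X'$ of $X$ is a product of a torus, of irreducible hyperk\"ahler manifolds, and of projective Calabi-Yau manifolds (\cite{Bo}, \cite{B}). Being strictly simple, $X'$ is a simple torus or is irreducible hyperk\"ahler. In the second case, a nonzero $2$-form of $X$ generates the algebra of holomorphic forms of $X'$. So $\chi(\cO_X)=\chi(\cO_{X'})=3$, and the cover has degree one.
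\end{proof}

\section{Four lemmas on fibrations.}\label{s lem}

No conjecture is assumed in this section.

\subsection{Finding Moishezon or simple fibres.} We use Fujiki's maximal covering families, as in \cite{COP}, \S2 and \cite{Ca26}. Since we allow covers, we can stop at the incidence graph, and no symmetric products are needed.

\begin{lemma}\label{l step} Let $f:X\to Z$ be dominant, with $\dim X>\dim Z$. There are covers $X'$ of $X$ and $Z'$ of $Z$, a dominant map $X'\to W$, and a fibration $W\to Z'$ whose fibres have positive dimension and are Moishezon or simple.
\end{lemma}

\begin{proof} By Stein factorisation, we may assume that $f$ is a fibration, of relative dimension $m$. If its fibres have $a>0$, use {\bf C}. Assume that they have $a=0$.

Among the components of $BC(X/Z)$ whose members cover $X$, are generically reduced and irreducible, and have dimension $d<m$, choose one, $B$, with $d$ largest ($d=0$ is allowed). By {\bf A}, $d\leq m-2$. Let $C_b$ be a general member. It is contained in none of the countably many loci swept out by non-covering components. So any subvariety of a fibre of $f$ which strictly contains $C_b$ has dimension at least $m$.

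Let $V$ be a positive-dimensional subvariety of a fibre of $B\to Z$, passing through $b$. The $C_v$, $v\in V$, sweep out a subvariety of a fibre of $f$, which strictly contains $C_b$ and has dimension at most $d+\dim V$. Hence:
\begin{equation}\label{eq V}
\dim V\geq m-d\geq2 .
\end{equation}

Let $\Gamma\subset B\times X$ be the incidence graph. The fibres of $\Gamma\to X$ embed in those of $B\to Z$, and are Moishezon by {\bf B}. If they had positive dimension, they would be covered by curves, against (\ref{eq V}). So $\Gamma$ is a cover of $X$, and the fibres of $B\to Z$ have dimension $m-d$. By (\ref{eq V}) again, they are simple. Take $X'=\Gamma$, $W=B$, and let $W\to Z'\to Z$ be the Stein factorisation.
\end{proof}

\subsection{The irregularity of the fibres.} The idea of deforming a real polarisation to a rational one comes from the algebraic approximation of families of tori (see \cite{Cl}). Here a square root is enough.

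\begin{lemma}\label{l q} Let $f:X\to Y$ be a fibration with generic fibre $F$, and let $a(Y)=0$. After base change by a cover of $Y$, the restriction $H^1(X,\CC)\to H^1(F,\CC)$ is onto.
\end{lemma}

\begin{proof} We may assume that $q(F)>0$. Let $Y_0\subset Y$ be a dense Zariski open set over which $f$ is smooth. By Deligne's theorem, the image of the restriction consists of the classes invariant under $\pi_1(Y_0)$.\footnote{\cite{De}, 4.1.1. The proof applies to compact K\"ahler manifolds; see \cite{F80} for mixed Hodge theory in this setting.} Finite \'etale covers of $Y_0$ extend to covers of $Y$ (\cite{GR}). It is thus enough to show that the monodromy group of $H:=H^1(F,\RR)$ is finite.

A K\"ahler form $\omega$ on $X$ gives the invariant symplectic form $Q(x,x')=\int_F x\wedge x'\wedge\omega^{\dim F-1}$ on $H$. It polarises the Hodge structures $H^{1,0}_y$. The space of invariant alternating forms is defined over $\mathbb Q$, so it contains a rational form $Q'$ close to $Q$. Write $Q'=Q(A\,\cdot,\cdot)$. The real endomorphism $A$ is close to $1$, is self-adjoint for $Q$, and commutes with the monodromy. The same holds for $R:=\sqrt A$, defined by the binomial series. So $Q'=Q(R\,\cdot,R\,\cdot)$, and the subspaces $R^{-1}H^{1,0}_y$ form a variation of Hodge structure on the same local system, now polarised by $Q'$.

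After a further cover, the monodromy lies in a torsion-free arithmetic subgroup $\Lambda$ of $Sp(H,Q')$, and $Y\setminus Y_0$ is a normal crossing divisor. We have a period map $Y_0\to\Lambda\backslash\mathfrak H$, where $\mathfrak H$ is the Siegel space. By Borel's theorem (\cite{Bor}), it extends holomorphically to a map from $Y$ to the Baily-Borel compactification, which is projective. Since $a(Y)=0$, it is constant. The monodromy group thus fixes a point of $\mathfrak H$. Being discrete, it is finite.
\end{proof}

\subsection{Moishezon fibres.} The next statement is due to Fujiki and Campana (\cite{F83}, \cite{Ca85}). We derive it from Rosenlicht's theorem (\cite{R}): an algebraic group acting on an irreducible algebraic variety has a dense orbit if all invariant rational functions are constant.

\begin{lemma}\label{l preh} Let $f:X\to Y$ be a fibration between compact K\"ahler manifolds, with $a(X)=0$. If its fibres are Moishezon with $q=0$, they have a dense orbit under a connected linear algebraic group. In particular, they are prehomogeneous and unirational.
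\end{lemma}

\begin{proof} Embed a general fibre $X_y$ in some $\PP^N$ by a complete linear system. Let $P$ be a component of $BC(X\times\PP^N/Y)$ containing the graph of this embedding. It dominates $Y$, and its generic member is the graph of a linearly nondegenerate embedding $p$ of a smooth fibre. The group $G:=PGL_{N+1}$ acts on $P$ over $Y$, freely on such members. Since $q(X_y)=0$, the embeddings of $X_y$ near the given one are defined by the same line bundle, and so lie in one orbit. By semicontinuity, the fibres of $P\to Y$ have dimension at most $\dim G$. They are therefore closures of orbits.

Let $\Gamma$ be the main component of $P\times_YX$. The fibres of $\Gamma\to X$ are closures of orbits too. So a $G$-invariant meromorphic function on $\Gamma$ comes from a cover of $X$, and is constant. Consider the equivariant meromorphic map:
$$\Gamma\dashrightarrow \Chow(\PP^N)\times\PP^N,\qquad (p,x)\mapsto\big(p(X_{f(x)}),\,p(x)\big).$$
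Its image is a projective $G$-variety without nonconstant invariant rational functions, so it has a dense orbit $O$. For $p$ generic, let $c\subset \PP^N$ be the image of $p$. The stabiliser of $c$ in $G$ is transitive on $O\cap(\{c\}\times c)$, a dense open subset of $c$. Its identity component thus has a dense orbit in $c$, which is isomorphic to the corresponding fibre of $f$. Finally, connected linear groups are rational varieties.
\end{proof}

\subsection{Simple fibres.} The first claim below is a form of what model theorists call the `triviality' of simple non-Kummer manifolds (see \cite{MP}).

\begin{lemma}\label{l rig} Let $F$ be a variety with $q(F)=0$.

1. A dominant map $\varphi:F\times B\dashrightarrow S$, with $B$ a variety and $S$ simple, factors through one of the two projections.

2. Assume that $F$ is simple, and let $W\to Z$ be a fibration whose general fibres are bimeromorphic to $F$. Then $F\times Z'$ is a cover of $W$, for some cover $Z'$ of $Z$.
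\end{lemma}

\begin{proof} Claim 1. The images of the generic slices $F\times\{b\}$ form a covering family of $S$. So they are points, or are equal to $S$. The same holds for the slices $\{x\}\times B$. If $\varphi$ factors through neither projection, both of its partial differentials are thus onto at the generic point. Let $\sigma\neq0$ be a holomorphic $2$-form on $S$, which exists by {\bf A}. Since $q(F)=0$, the K\"unneth formula shows that $\varphi^*\sigma$ has no mixed term. That is, $\sigma(d\varphi(u),d\varphi(w))=0$ for $u\in TF$ and $w\in TB$. Hence $\sigma=0$, a contradiction.

Claim 2. For $z$ general, the graph of a bimeromorphic map $F\dashrightarrow W_z$ lies in a component $B$ of $BC(F\times W/Z)$ which dominates $Z$. The generic member of $B$ is again such a graph, being reduced, irreducible, and of degree one over both factors. We get a map $\varphi:F\times B\dashrightarrow W$ over $Z$. Let $B_1$ be a component of a general fibre $B_z$. By Claim 1, $\varphi:F\times B_1\dashrightarrow W_z$ factors through $F$. The generic points of $B_1$ thus all give the same graph, and $B_1$ is a point. So $B\to Z$ and $\varphi$ are covers.
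\end{proof}

\section{The conditional decomposition.}\label{s dec}

\subsection{Decomposition up to isogeny.}

\begin{proposition}\label{p isog} Assume Conjecture \ref{conj}.2. Let $\Sigma$ be a non-uniruled variety with $a(\Sigma)=0$. Then some cover of $\Sigma$ is also a cover of $T\times S_1\times\dots\times S_r$, where:

1. $T$ is a torus, and all covers of $\Sigma$ have $q\leq\dim T$.

2. The $S_i$ are simple, and all of their covers have $q=0$.
\end{proposition}

\begin{proof} By {\bf A}, there is a cover of $\Sigma$ of largest irregularity, and it dominates its Albanese torus $T$. Call a variety `intermediate' if it dominates $T$ and is dominated by a cover of $\Sigma$. An intermediate variety has $a=0$ and $q=\dim T$, and its covers are intermediate.

\medskip

{\it Claim: the fibres of a dominant map $W\to Z$ between intermediate varieties have $q=0$. If Moishezon, they are unirational.}

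By Stein factorisation and Lemma \ref{l q}, we may assume that the map is a fibration and that $H^1(W,\CC)\to H^1(W_z,\CC)$ is onto. This restriction is zero, since $q(W)=q(Z)$ means that all classes come from $Z$. The second assertion is then Lemma \ref{l preh}.

\medskip

Consider the intermediate varieties $Z$ having a dominant map with Moishezon fibres to $T\times S$, for some product $S$ of simple varieties. One of them is $T$, with $S$ a point. Choose $Z$ of largest dimension.

Suppose that $\dim Z<\dim\Sigma$. Apply Lemma \ref{l step} to a cover of $\Sigma$ dominating $Z$. After replacing $Z$ by a cover, we get a fibration $W\to Z$, with $W$ intermediate and $\dim W>\dim Z$. There are two cases.

\smallskip

a. Its fibres are Moishezon. By the Claim, both $W\to Z$ and $Z\to T\times S$ have unirational fibres. By {\bf D}, the fibres of $W\to T\times S$ are rationally connected, hence Moishezon. This contradicts the choice of $Z$.

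b. Its fibres are simple. By Conjecture \ref{conj}.2 they are bimeromorphic to a fixed $F$, and $q(F)=0$ by the Claim. By Lemma \ref{l rig}.2, $Z'\times F$ is intermediate for some cover $Z'$ of $Z$. The map $Z'\times F\to T\times (S\times F)$ has Moishezon fibres. This contradicts the choice of $Z$ again.

\smallskip

So $\dim Z=\dim\Sigma$, and a cover of $\Sigma$ maps onto $T\times S$ with Moishezon fibres. These are unirational by the Claim. Since $\Sigma$ is not uniruled, they are points. Finally, if $S_i'$ is a cover of a factor $S_i$ of $S$, then $T\times S_i'$ is intermediate, and so $q(S_i')=0$.
\end{proof}

\subsection{From an isogeny to a finite quotient.}\label{ss gal}

For a manifold $Y$ with $a(Y)=0$, let $Y^\circ$ be the complement of its finitely many prime divisors, and put $\Pi(Y):=\pi_1(Y^\circ)$. A proper subvariety of $Y$ meets $Y^\circ$ in codimension at least $2$, so removing it does not change this group. Thus $\Pi$ is a bimeromorphic invariant, functorial for dominant maps. By \cite{GR}, the covers $Y'$ of $Y$ correspond to the subgroups $\Pi(Y')\subset\Pi(Y)$ of finite index.

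Let $a(Y_1)=a(Y_2)=0$. A prime divisor of $Y_1\times Y_2$ which does not dominate $Y_2$ comes from $Y_2$. One which does cuts the generic slice $Y_1\times\{y\}$ in a divisor, hence outside $Y_1^\circ$, and so comes from $Y_1$. Therefore:
\begin{equation}\label{eq pi}
\Pi(Y_1\times Y_2)=\Pi(Y_1)\times\Pi(Y_2).
\end{equation}

\begin{lemma}\label{l gal} In Proposition \ref{p isog}, one can replace $T$ and the $S_i$ by covers, with $T$ still a torus, so that $\Sigma$ is bimeromorphic to the quotient of their product by a finite group of automorphisms.
\end{lemma}

\begin{proof} Take a Galois cover $Y$ of $\Sigma$ which covers $T\times S_1\times\dots\times S_r$. Let $p_i:Y\to P_i$, $0\leq i\leq r$, be the fibrations obtained by Stein factorisation from the projections to $T,S_1,\dots,S_r$. Then $Y$ is a cover of $\prod P_i$. By (\ref{eq pi}), $\Pi(Y)$ has finite index in $\prod\Pi(P_i)$. Put:
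$$N_i:=\Pi(Y)\cap\Pi(P_i)=\bigcap_{j\neq i}\ker (p_j)_*,\qquad M:=N_0\times\dots\times N_r\subset\Pi(Y).$$
The cover $\pi:Q\to Y$ defined by $M$ is the product of the covers $Q_i\to P_i$ defined by the $N_i$. Since $T^\circ=T$, we may take $Q_0$ to be a torus.

\medskip

{\it Claim: a bimeromorphic self-map $g$ of $Y$ permutes the fibrations $p_i$.}

Since $q(Y)=\dim T$, the fibration $p_0$ is the Stein factorisation of the Albanese map, and is preserved by $g$. Let $j\geq1$. By repeated use of Lemma \ref{l rig}.1, $p_j\circ g\circ\pi$ factors through a single $Q_i$. We have $i\neq0$, because otherwise $Q_0$ would dominate $P_0\times P_j$. So $Q_i$ is simple, and $Q_i\to P_j$ is generically finite. The fibrations $p_j\circ g$ and $p_i$ thus have the same tangent spaces to their generic fibres. They therefore agree up to a bimeromorphic map $P_i\dashrightarrow P_j$. The Claim follows, $g$ being invertible.

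\medskip

Apply the Claim to the deck transformations of $Y\to\Sigma$. It shows that $\Pi(\Sigma)$, acting by conjugation, permutes the groups $\ker(p_j)_*$, hence the $N_i$. So $M$ is normal in $\Pi(\Sigma)$, and $Q\to\Sigma$ is Galois, with finite group $G$.

The Claim also holds for $Q$ in place of $Y$. So the action of $G$ on $Q$ is induced by a bimeromorphic action on the disjoint union of the $Q_i$. It is holomorphic on the torus $Q_0$. An equivariant resolution makes it holomorphic on the union of the other $Q_i$, hence on $Q$.
\end{proof}

\begin{proof} (of Theorem \ref{t dec}) Claim 1 follows from {\bf D} and Lemma \ref{l preh}.\footnote{The lemma applies to a K\"ahler modification of $X$, whose generic fibres are modifications of those of $X$. The action of a connected group descends along a modification of a normal space, by Blanchard's lemma (\cite{Bl}). So the conclusion holds for $X$ itself.} The base $\Sigma$ is not uniruled and has $a(\Sigma)=0$, so Proposition \ref{p isog} and Lemma \ref{l gal} apply to it. The $S_i$ are not Kummer, since all of their covers have $q=0$. This proves Claim 2. Claim 3 is Conjecture \ref{conj}.1 applied to the $S_i$.
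\end{proof}

\section{Two questions.}

\begin{question} Conjecture \ref{conj}.2 entered only in case b of Proposition \ref{p isog}, for fibres with $q=0$. Can it be proved there by using the periods of $2$-forms, in the way Lemma \ref{l q} uses those of $1$-forms?
\end{question}

\begin{question} By Lemma \ref{l strict}, a strictly simple compact K\"ahler fivefold with $c_1\neq0$ would have $h^{3,0}=1+h^{2,0}+h^{4,0}$. Do these forms again produce a holomorphic connection on $K_X$?
\end{question}

\end{document}
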